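\documentclass{amsart}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\bbZ}{{\mathbb Z}}
\DeclareMathOperator{\cross}{cr}

\begin{document}

\title[Universal Cycles for Minimum Coverings: A Short Proof]{Universal Cycles for Minimum Coverings of Pairs by Triples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Chee, Ling, Tan, and Zhang that,
for every order, some minimum covering of pairs by triples has an alternating hamiltonian
cycle. The proof needs no existence theorems for designs and no computer search, and it applies
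to every minimum covering of order at least eight.
\end{abstract}

\maketitle

\section{Introduction}

Listing the blocks of a set system so that consecutive blocks overlap in a prescribed way
is the theme of the universal cycles of Chung {\em et al.} \cite{CDG} and of their adaptation to
designs by Dewar \cite{Dewar}. Chee {\em et al.} \cite{CLTZ} introduced $2$-shift universal
cycles, which for triples amount to alternating hamiltonian cycles in the block intersection
graph. Their main theorem is that for each $n\geq 3$, some minimum $(n,3,2)$-covering
has such a cycle. We know of two proofs.

\begin{enumerate}[(i)]
\item The original proof \cite{CLTZ} is recursive. It rests on four existence theorems for
pairwise balanced designs and group divisible designs, and on several pages of explicit designs.
\item \v{S}ajna and Wagner \cite{SW}, who call these cycles {\em Euler tours}, proved the stronger
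result that every covering with at least two blocks has one. They start from a
decomposition of the blocks into closed trails, supplied by a theorem of Bahmanian and
\v{S}ajna \cite{BS}, and then merge the trails. Merging is easy when the graph formed by the
trails has three or more components. The case of two components takes
a long case analysis, carried out separately for $n\geq 7$ and $n\leq 6$.
\end{enumerate}

Simpler arguments or stronger conclusions are available under other hypotheses.
Horan and Hurlbert \cite{HH} constructed Steiner triple systems with Euler tours, and
\v{S}ajna and Wagner \cite{SWtriple} gave a short proof for all triple systems
with at least two blocks. Bahmanian and Shan \cite{BShan} obtained spanning Euler tours
when $n\geq 7$ and each pair lies in at least three blocks. These results do not
reach minimum coverings of all orders.

In this paper, the difficult case of (ii) is avoided altogether. A single count shows that the
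closed trails can be chosen so that one point is never used to pass from a block to the next
(Proposition \ref{isolate}). That point is then a component by itself. So either
there is nothing to merge, or there are at least three components and the easy argument applies.

Proposition \ref{isolate} is the new step. In \cite{SW}, the use of a fixed point is also
minimized, but by local exchanges within the case analysis. The easy merging argument
(Proposition \ref{merge}) is due to \v{S}ajna and Wagner, and Theorem \ref{trim} is classical.
Both are proved in full here, so that Euler's theorem for graphs is the only result assumed.
Correcting parities along a connected spanning graph is a standard device, used by Jaeger
\cite{Jaeger}; see Gu {\em et al.} \cite{GLS} for extensions of his result to hypergraphs.

\section{Notation, Terminology, and Known Results}

An {\em $(n,3,2)$-covering}, or simply a {\em covering}, is a pair $(X,\A)$, where $X$ is a set
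of $n$ {\em points} and $\A$ is a set of $3$-subsets of $X$, called {\em blocks}, such that
each pair of points lies in some block. A covering is {\em minimum} if it has the
least possible number of blocks, which is denoted by $C(n,3,2)$. Each point lies in at least
$\lceil (n-1)/2\rceil$ blocks, so
\begin{equation}
\label{lower}
C(n,3,2)\geq \frac{n}{3}\left\lceil\frac{n-1}{2}\right\rceil .
\end{equation}
The exact value, found by Fort and Hedlund \cite{FH}, is not needed.

Graphs may have parallel edges but no loops, and an isolated vertex counts as a component.
A graph is {\em even} if all its degrees are even. By Euler's theorem, an even graph whose edges
all lie in one component has a closed trail through all its edges.

A set {\em crosses} a partition if it meets at least two parts. The following is a special case
of Rado's theorem \cite{Rado}; for its hypergraph form, see Lov\'asz \cite{Lovasz} and
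Frank {\em et al.} \cite{FKK}. We include the usual uncrossing proof.

\begin{theorem}[Rado \cite{Rado}, Lov\'asz \cite{Lovasz}]
\label{trim}
Let $\B$ be a finite family of pairs and triples in a finite set $Y$, with repetitions allowed.
Suppose that each partition $P$ of $Y$ is crossed by at least $|P|-1$ members of $\B$.
Then a pair can be chosen inside each member of $\B$ so that the chosen pairs form a connected
graph on $Y$.
\end{theorem}

\begin{proof}
If all members are pairs, apply the hypothesis to the partition into components. By induction,
it therefore suffices to show that a triple $T=\{a,b,c\}\in\B$ can be replaced by $\{a,b\}$ or by
$\{a,c\}$ without violating the hypothesis.

Suppose not, and let $\cross(P)$ be the number of members of $\B$ crossing $P$. Then $T$ crosses
partitions $P$ and $Q$ with $\cross(P)=|P|-1$ and $\cross(Q)=|Q|-1$, where $a,b$ share a part of
$P$ and $a,c$ share a part of $Q$. Let $M$ be the coarsest common refinement of $P$ and $Q$,
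and $J$ their finest common coarsening. The bipartite graph joining each part of $P$ to the parts
of $Q$ that it meets has $|M|$ edges and $|J|$ components, so $|P|+|Q|\leq|M|+|J|$.
A set crossing $M$ crosses $P$ or $Q$, and a set crossing $J$ crosses both. Since $T$ crosses
both $P$ and $Q$ but not $J$,
\begin{equation*}
\cross(M)+\cross(J)\leq \cross(P)+\cross(Q)-1\leq |M|+|J|-3 .
\end{equation*}
Hence $M$ or $J$ violates the hypothesis, a contradiction.
\end{proof}

\section{2-Shift Universal Cycles and Skeletons}

\begin{definition}[Alternating Hamiltonian Cycle \cite{CLTZ}]
An {\em alternating hamiltonian cycle} in a covering is a cyclic ordering
$A_0,\ldots,A_{m-1}$ of its blocks, together with points $x_i\in A_{i-1}\cap A_i$ such that
$x_i\neq x_{i+1}$ for all $i\in\bbZ_m$. A covering with such a cycle is
{\em alternating hamiltonian}.
\end{definition}

The point $x_i$ is the color of the edge $\{A_{i-1},A_i\}$ of the block intersection graph.
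If $A_i=\{x_i,y_i,x_{i+1}\}$, then the cycle is recorded by the cyclic sequence
\begin{equation}
\label{ucycle}
(x_0,y_0,x_1,y_1,\ldots,x_{m-1},y_{m-1}),
\end{equation}
which is what \cite{CLTZ} calls a {\em $2$-shift universal cycle}. As in \cite{CLTZ},
the single block of the covering of order three is regarded as a trivial cycle.

\begin{definition}[Skeleton]
A {\em skeleton} of a covering $(X,\A)$ is a graph on $X$ with one edge
$e(A)\subset A$ for each block $A\in\A$.
\end{definition}

\begin{proposition}
\label{euler}
A covering is alternating hamiltonian if it has an even skeleton whose edges all lie in one component.
\end{proposition}

\begin{proof}
By Euler's theorem, the blocks can be ordered cyclically so that
$e(A_i)=\{x_i,x_{i+1}\}$ for some points $x_i$, $i\in\bbZ_m$. These points are as required.
\end{proof}

Skeletons are modified by one operation. Suppose that $A=\{u,v,w\}$ and that $e(A)$ is one of
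$\{u,w\}$ and $\{v,w\}$. To {\em switch $A$ at $\{u,v\}$} is to replace $e(A)$ by the other of
these two pairs. This changes the parity of the degree at $u$ and at $v$, and nowhere else.

\section{Alternating Hamiltonian Cycles in Minimum Coverings}

\subsection{Two Constructions}

The first construction produces an even skeleton, and the second joins up its edges.

\begin{proposition}[Isolating a Point]
\label{isolate}
Let $n\geq 8$, and let $z$ be a point lying in at most $n-3$ blocks of an $(n,3,2)$-covering
$(X,\A)$. Then the covering has an even skeleton in which $z$ is isolated.
\end{proposition}

\begin{proof}
Let $Y=X\setminus\{z\}$ and $N=|Y|\geq 7$, and let $\B$ be the set of blocks avoiding $z$.
Consider a partition of $Y$ into $t\geq 2$ parts, and fix one representative in each part.
Any two representatives form a crossing pair, and each of the other $N-t$ points forms a crossing
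pair with $t-1$ representatives. The blocks through $z$ cover at most $N-2$ pairs in $Y$.
So the number of crossing pairs covered by $\B$ is at least
\begin{equation*}
\binom{t}{2}+(N-t)(t-1)-(N-2)=\frac{(t-2)(2N-t-1)}{2}+1>3(t-2),
\end{equation*}
because $2N-t-1\geq N-1\geq 6$. A block covers three pairs, so at least $t-1$ blocks of $\B$ cross
the partition. By Theorem \ref{trim}, there are pairs $p(B)\subset B$, $B\in\B$, forming a
connected graph $F$ on $Y$.

Take a skeleton with $e(A)=A\setminus\{z\}$ for the blocks $A$ through $z$, and
$e(B)\neq p(B)$ for $B\in\B$. Then $z$ is isolated, and each $B\in\B$ can be switched at $p(B)$
any number of times. If the skeleton is not even, it has two points $u,v\in Y$ of odd degree.
Switch $B$ at $p(B)$ for every edge $p(B)$ of a path from $u$ to $v$ in $F$. This changes the
parities at $u$ and $v$ only. Repeating the step gives an even skeleton, with $z$ still isolated.
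\end{proof}

The next result is essentially \cite[Corollary 4.10]{SW}, and uses the same switches.

\begin{proposition}[Merging Components; \v{S}ajna and Wagner \cite{SW}]
\label{merge}
If a covering has an even skeleton with $k\geq 3$ components, then it has an even skeleton
whose edges all lie in one component.
\end{proposition}

\begin{proof}
Let the components be $C_i$, $i\in\bbZ_k$. In each $C_i$, choose a point $u_i$ such that $C_i-u_i$
is connected or empty: take a leaf of a spanning tree, or the only point. Choose blocks
$A_i=\{u_i,u_{i+1},w_i\}$. Since $u_i$ and $u_{i+1}$ are in different components, $e(A_i)$
joins $w_i$ to one of them. Thus $w_i$ lies in $C_i$ or $C_{i+1}$, and is none of the points $u_j$.
As $k\geq 3$, it follows that the blocks $A_i$ are distinct.

Switch every $A_i$ at $\{u_i,u_{i+1}\}$. The parity at each $u_i$ changes twice, so the new
skeleton $\Gamma$ is even. The new edge of $A_i$ joins a point of $C_i$ to a point of $C_{i+1}$.
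It therefore suffices to show, for each $i$, that the points of $C_i$ which are not isolated in
$\Gamma$ lie in one component of $\Gamma$.

This is clear if $u_i$ is the only point of $C_i$, so suppose otherwise. The connected graph
$C_i-u_i$ has lost no edge. If $u_i$ keeps one of its old edges, it is still joined to $C_i-u_i$.
If it keeps none, then, having had degree at least two, it has lost the edges of both $A_{i-1}$ and
$A_i$. These are the only switched blocks containing $u_i$, so $u_i$ gains no edge and is isolated
in $\Gamma$.
\end{proof}

\subsection{Small Orders}

\begin{proposition}
\label{small}
For $3\leq n\leq 7$, some minimum $(n,3,2)$-covering is alternating hamiltonian.
\end{proposition}

\begin{proof}
Order three is trivial. For $n=4$ and $n=5$, take the sequence \eqref{ucycle} to be
$(1,4,2,4,3,4)$ and $(1,2,3,4,5,2,4,5)$, respectively. For $n\in\{6,7\}$, take
$A_i=\{i,i+1,i+3\}$ and $x_i=i$, $i\in\bbZ_n$; the differences $\pm1,\pm2,\pm3$ account for all pairs.
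These coverings have $3$, $4$, $6$, and $7$ blocks, so they are minimum by \eqref{lower}.
(The examples of orders five and six also appear in \cite{CLTZ}.)
\end{proof}

\subsection{Completing the Proof}

The main theorem of \cite{CLTZ} is the first assertion below.

\begin{theorem}
\label{main}
For every $n\geq 3$, some minimum $(n,3,2)$-covering is alternating hamiltonian.
For $n\geq 8$, all of them are.
\end{theorem}

\begin{proof}
By Proposition \ref{small}, we may assume that $n\geq 8$. A covering can be enlarged by adding two new
points $x,y$ and a block $\{x,y,v\}$ for each old point $v$. Hence
$C(n,3,2)\leq C(n-2,3,2)+n-2$. Starting from $C(6,3,2)=6$ and $C(7,3,2)=7$, induction gives
$3C(n,3,2)<n(n-2)$. So any minimum $(n,3,2)$-covering has a point $z$ lying in at most $n-3$ blocks.

Proposition \ref{isolate} now gives an even skeleton having $\{z\}$ as a component. If there is just one
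other component, it contains all the edges. Otherwise there are at least three components, and
Proposition \ref{merge} applies. In both cases, Proposition \ref{euler} finishes the proof.
\end{proof}

\begin{corollary}
\label{cor}
For every $n\geq 3$, some minimum $(n,3,2)$-covering has a $2$-shift universal cycle
(trivial when $n=3$).
\end{corollary}

\section{Application to 2-Radius Sequences}

A sequence over $n$ symbols is a {\em $2$-radius sequence} if any two distinct symbols occur
somewhere at distance at most two \cite{JL}. Let $f_2(n)$ be the least length of such a sequence.
The bound obtained in \cite{CLTZ} follows as it does there.

\begin{theorem}[Chee {\em et al.} \cite{CLTZ}]
If $n\geq 3$, then $f_2(n)\leq 2C(n,3,2)+1$.
\end{theorem}

\begin{proof}
For $n=3$, use $(1,2,3)$. For $n\geq 4$, append $x_0$ to the sequence \eqref{ucycle} given by
Corollary \ref{cor}. Each block then occupies three consecutive positions.
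\end{proof}

\section{Conclusion}

The existence of alternating hamiltonian minimum coverings of all orders is reduced to one count and
one round of switches. The argument applies to any covering of order $n\geq 8$ with a point in at most
$n-3$ blocks. It does not replace \cite{SW} for arbitrary coverings, which need not have such a point.

\end{document}
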